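\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Phylogenetic invariants for $\Z_4$ and $\Z_5$]{Phylogenetic invariants for $\Z_4$ and $\Z_5$ are generated in degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $G=\Z_4$ or $G=\Z_5$ and every tree, the ideal of the general group-based model is generated in degree at most~4. This bound is optimal. Together with earlier results, it establishes the degree bound conjectured by Sturmfels and Sullivant for all abelian groups of order at most~5. We also prove that the corresponding varieties are projectively normal.
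\end{abstract}

\maketitle

\section{Introduction}

A finite abelian group $G$ and a tree $T$ determine a general group-based model of evolution, and with it a complex projective toric variety $X(G,T)$. The elements of its ideal $I(G,T)$ are called phylogenetic invariants. Sturmfels and Sullivant conjectured that $I(G,T)$ is generated in degree at most $|G|$, and proved this for $\Z_2$ \cite[Conj.~29]{SS}.

A weaker statement is that the invariants of degree at most $|G|$ define $X(G,T)$ as a scheme. It was proved for $\Z_2\times\Z_2$ by Micha\l{}ek \cite{M2} and for $\Z_3$ by Donten-Bury \cite{DB}. Both results were later strengthened to equalities of ideals \cite{M3,MV2}. For every $G$ there is some degree bound independent of the tree \cite{MV1}. For $\Z_4$ and $\Z_5$ the conjectured bound has been checked by computer on small claw trees \cite{SS,DBM}, but as far as we know even the scheme-theoretic statement was open for arbitrary trees. We settle both cases for the ideals themselves.

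\begin{thm}\label{main}
Let $G=\Z_4$ or $G=\Z_5$. For every tree $T$ the ideal $I(G,T)$ is generated in degree at most~$4$. Generators of degree $4$ are needed already for the claw tree with three leaves.
\end{thm}

Thus the theorem of \cite{DB} holds, with degree bound $|G|$ and without saturation, for every abelian group of order at most~5. For $\Z_5$ the true bound is smaller than the conjectured one. We make no claim about groups of larger order. The first half of the proof also gives the following result.

\begin{thm}\label{normal}
For $G=\Z_4$ or $G=\Z_5$ and every tree $T$, the variety $X(G,T)$ is projectively normal.
\end{thm}

Projective normality for all trees was known for $\Z_2$, $\Z_3$ and $\Z_2\times\Z_2$ \cite{DBM,DV1,V}. Dinu and Vodi\v{c}ka \cite{DV2} showed that the only other candidates are $\Z_4$, $\Z_5$ and $\Z_7$, and conjectured that all three have this property; see also \cite{DBM}. Theorem~\ref{normal} leaves only $\Z_7$.

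Our proofs use no machine computation, but they borrow several ideas. Working with tables and reducing the Hamming distance between their rows follows \cite{M3,MV1,MV2}. Allowing two incorrect rows is in the spirit of the improper tables of \cite{YOT}. Arguing with two closest inequivalent divisors follows the treatment of flow polytopes in \cite{DJ}. Our inequalities come from Gomory's subadditive functions \cite{Go}; related inequalities for these polytopes appear in \cite{DV1,RH}.

Section~\ref{s:back} translates the problem into combinatorics and outlines the argument. Section~\ref{s:repair} proves Theorem~\ref{normal}, and Sections~\ref{s:three}--\ref{s:closest} prove Theorem~\ref{main}.

\section{Background and outline of the proof}\label{s:back}

If the ideals of all claw trees $K_{1,n}$ are generated in degree at most~4, then so is the ideal of every tree \cite[Thm~26]{SS}. Projective normality also passes from claw trees to all trees \cite[Lem.~5.1]{M1}. We therefore consider only $K_{1,n}$, and $G=\Z_m$ with $m\in\{4,5\}$.

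\subsection{Flows, tables and profiles}

The positions of a vector $x\in G^n$ are called \emph{columns}. We write $\sigma(x)$ for the sum of its entries. Its \emph{type} is the multiset of its nonzero entries. The unit vectors are $e_i$, the indicator of a set $A$ of columns is $1_A$, and $\un{k}$ stands for some sum of $k$ unit vectors, with repetitions allowed. Distance means Hamming distance.

A \emph{flow} is a vector with $\sigma(x)=\tau$. In the model $\tau=0$. However, we freely \emph{change coordinates} by translating, multiplying by a unit and permuting columns, and $\tau$ changes accordingly.

A \emph{profile} of degree $d$ assigns to each column a multiset of $d$ elements of $G$, with total sum $d\tau$. We write $\oplus$ and $\ominus$ for the columnwise union and difference of multisets. The signs $+$ and $-$ between vectors always refer to $G^n$. A \emph{table} of a profile $s$ is a multiset of flows $c_1,\dots,c_d$, its \emph{rows}, with $s=c_1\oplus\dots\oplus c_d$. A profile is \emph{feasible} if it has a table. A profile, or a collection of vectors, \emph{covers} $x$ if every $x_i$ occurs in its $i$-th column.

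The homogeneous coordinate ring of $X(G,K_{1,n})$ is the algebra of the semigroup of feasible profiles. Its ideal is spanned by the binomials given by two tables of the same profile \cite{SS}.

A \emph{divisor} of $s$ is a row of a table of $s$. Consider the equivalence relation on divisors generated by lying in a common table. We shall prove the following.

\begin{prop}\label{connected}
All divisors of a profile of degree $d\ge5$ are equivalent.
\end{prop}

It follows that any two tables of such a profile are joined by a sequence of tables in which consecutive ones share a row. Their binomial is then a sum of multiples of invariants of degree $d-1$. This gives the upper bound in Theorem~\ref{main}. The next example gives the lower bound.

\begin{example}
Let $n=3$ and $\tau=0$. For $m=4$, the tables
\[
\{(0,0,0),(0,2,2),(2,1,1),(2,3,3)\},\quad \{(2,0,2),(2,2,0),(0,1,3),(0,3,1)\}
\]
are the only tables of their profile. For $m=5$, let every column be $\{1,2,3,4\}$. The covered flows are the permutations of $(x,x,3x)$ with $x\ne0$. The row $(1,1,3)$ forces $(3,3,4)$, and then $(2,2,1)$ and $(4,4,2)$. By symmetry there are exactly three tables, and they are disjoint. In both cases a generator of degree~4 is needed.
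\end{example}

\subsection{Pairs}

A \emph{pair} is a profile of degree~2. It is \emph{bad} if it is not feasible. Write it as $a\oplus b$ with $\sigma(a)=\tau+g$ and $\sigma(b)=\tau-g$. It is feasible exactly when $-g$ is a subsum of the entries of $b-a$.

\begin{lem}\label{pairs}
If $g=1$, the pair is bad exactly when $b-a$ has type
\begin{equation}\label{types}
\begin{aligned}
&(3),\ (1,2),\ (1,1,1)\ \text{or}\ (2,3,3)&&\text{for }m=5,\\
&(1,1)\ \text{or}\ (2,\dots,2)&&\text{for }m=4.
\end{aligned}
\end{equation}
Up to a change of coordinates, every bad pair is one of the following:
\begin{enumerate}
\item a \emph{cube} $0\oplus(e_1+\dots+e_{m-2})$, with $\tau=m-1$;
\item for $m=5$, a \emph{rectangle} $0\oplus(2e_1+e_2)$, with $\tau=4$;
\item for $m=5$, a \emph{segment} $0\oplus e_1$, with $\tau=3$;
\item for $m=4$, a pair with even entries and odd $\tau$, or $0\oplus0$ with $\tau=2$.
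\end{enumerate}
\end{lem}

\begin{proof}
For $m=5$ and $g=1$, the vector $b-a$ has sum $3$ and contains none of $(4)$, $(1,3)$, $(2,2)$, $(1,1,2)$, $(3,3,3)$, $(1,1,1,1)$. For $m=4$ it has sum $2$ and contains none of $(3)$, $(1,2)$, $(1,1,1)$. This gives \eqref{types}. Multiplication by a unit reduces every bad pair to $g=1$, except when $m=4$ and $g=2$. In that case $b-a$ is zero or has type $(1,3)$. Exchanging one entry of $a$ and $b$ shows that the types $(2,3,3)$ and $(1,3)$ give cubes.
\end{proof}

For $m=5$, call the difference $\pm1$ or $\pm2$ in a nonconstant column its \emph{class}. A pair is bad exactly when it has one nonconstant column, or two of different classes, or three of the same class. For $m=4$, a pair with an odd difference is feasible or a cube. We also use that the zero-sum-free sequences in $\Z_5$ are the unit multiples of
\[
(1),\ (1,1),\ (1,2),\ (1,1,1),\ (1,1,2),\ (1,1,1,1).
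\]

A \emph{presentation} of a profile is an expression $D\oplus c_1\oplus\dots\oplus c_N$ with a pair $D$ and flows $c_i$. Passing to another presentation which differs only in the pair and in certain flows is called \emph{using} these flows to replace $D$. A flow $c$ \emph{repairs} $D$ if $D\oplus c$ is feasible.

\subsection{Inequalities}

Identify $G$ with $\{0,\dots,m-1\}$. For $t\ne0$ put
\[
\pi_t(x)=\tfrac1m\min\{(m-t)x,\ t(m-x)\}.
\]
For $m=5$ the values of $5\pi_4$ are $0,1,2,3,4$, and those of $5\pi_3$ are $0,2,4,6,3$. We have $\pi_{m-t}(x)=\pi_t(-x)$, $\pi_t(x)+\pi_t(t-x)=\pi_t(t)$ and $\pi_t(1)+\pi_t(-1)=1$.

The function $\pi_t$ is subadditive, and $m\pi_t(x)\equiv-tx\pmod m$. So the \emph{excess} $\sum_i\pi_t(x_i)-\pi_t(\sigma(x))$ of a vector is a nonnegative integer. A vector with sum $-q$, where $0\le q<m-t$, has excess zero exactly when it is $-\un q$.

For a unit $u$ and a vector $z$ which is not a flow, let $t=u^{-1}(\tau-\sigma(z))$ and
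\[
\ell_{z,u}(x)=\sum_i\pi_t\big(u^{-1}(x_i-z_i)\big)-\pi_t(t),\qquad \ell_z=\ell_{z,1}.
\]
Note that $\ell_{z,-u}=\ell_{z,u}$. For $m=4$ and odd $t$ we also allow the \emph{parity functional}, in which $\pi_t(x)$ is replaced by $\frac12(x\bmod2)$. The letter $\ell$ always denotes one of these functionals, extended additively to profiles.

Each $\ell$ is an integer on profiles and is nonnegative on flows. A flow $c$ satisfies $\ell_{z,u}(c)=0$ exactly when
\begin{equation}\label{zero}
c=z+u\un t\quad\text{or}\quad c=z-u\un{m-t}.
\end{equation}
A \emph{level functional} is one with $t=\pm1$, other than a parity functional. In suitable coordinates it is $\ell_0$ with $\tau=m-1$. Then $m\ell_0(x)+m-1$ is the \emph{level} of $x$, that is, the sum of its entries as integers.

\subsection{Outline of the argument}

In Section~\ref{s:repair} we show that a presentation can be turned into a table unless some $\ell$ is negative on it. We deduce that the inequalities $\ell\ge0$ characterize feasible profiles. In Section~\ref{s:three} we compare different repairs and show that a divisor covered by three rows of a table is equivalent to them. Section~\ref{s:four} extends this to four rows when $m=5$. In Section~\ref{s:closest} we use these results to show that a closest pair of inequivalent divisors cannot exist.

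\section{Repairing a bad pair}\label{s:repair}

Let $D$ be a bad pair in the coordinates of Lemma~\ref{pairs}. Its nonconstant columns are \emph{special}. We write a flow as $c=(x;w)$, where $x$ is its special part, and often give only the type of $w$. An entry of $c$ is \emph{foreign} if it does not occur in that column of $D$.

To \emph{drop} a subsequence $w'$ of $w$ is to replace $c$ by a flow $c'$ covered by $D\oplus c$, obtained by setting $w'$ to zero and adjusting the special entries. The new pair $D\oplus c\ominus c'$ is nonconstant in the columns of $w'$, in the special columns where $c$ is foreign, and in the special columns where $c'$ agrees with $c$.

\subsection{Cubes}\label{ss:cubes}

Here $D=0\oplus P$ with $P=e_1+\dots+e_{m-2}$. The \emph{reflection} $x\mapsto P-x$ preserves $D$ and the set of flows. A flow is \emph{neutral} if it has at most one foreign entry. A non-neutral flow is \emph{upper} if it is $\un{m-1}$, and \emph{lower} if it is $P-\un{m-1}$.

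\begin{lem}\label{cubeflows}
A flow which does not repair $D$ is neutral, upper or lower.
\end{lem}

\begin{proof}
Let $c=(x;w)$ be non-neutral and not repair $D$. Let $r$ be the number of its foreign special entries.

Suppose $r\ge2$. Two columns with three values each produce every sum, so we can drop $w$. If $w\ne0$, the new pair has at least $m-1$ nonconstant columns. For $m=4$ one difference is odd, since $c'$ must keep a foreign entry. Hence the new pair is feasible, and so $w=0$. This forces $m=5$ and, up to symmetry, $x=(2,2,0)$, $(2,3,4)$ or $(3,3,3)$. The first is upper. The other two repair $D$, with tables $\{(2,1,1),(1,3,0),(0,0,4)\}$ and $\{(3,1,0),(0,3,1),(1,0,3)\}$.

Suppose $r=1$, with $x_1$ foreign. Then $w\ne0$, and $w$ has no nonempty subsum in $\{0,-x_1,1-x_1\}$. Up to reflection, either $x_1=2$ and $w$ has level at most $m-3$, or $m=5$, $x_1=3$ and $w=(1)$. So $c$ has level less than $2m-1$, and is upper.

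Suppose $r=0$. Then $w$ is zero-sum-free. For $m=4$, up to reflection $w$ is $(1,1)$, $(1,2)$ or $(1,1,1)$, and $c$ is upper. For $m=5$ we may assume that $x$ has at most one entry~1. If $c$ is neither upper nor lower, then $w$ is $(3,3,3)$, $(2,2,4)$ or $(2,2,2,2)$. Change one special $0$ to $1$ and drop $(3,3)$, $(2,4)$ or $(2,2,2)$, respectively. This leaves at least four nonconstant columns, a contradiction.
\end{proof}

Let $x$ be upper, with $x_k=0$ in a special column $k$, and put $x^+=x+e_k$. We claim that $P\oplus x^+$ is feasible. Call $i$ an \emph{exit} of $x$ if $x_i=P_i+1$. For an exit $i$ we have
\begin{equation}\label{exit}
P\oplus x^+=(P+e_i)\oplus(x^+-e_i).
\end{equation}
If $x$ has no non-special exit, then $m=5$ and $x=2e_\alpha+2e_\beta$ with $\alpha\ne\beta$. We call such an $x$ \emph{exceptional}. Name the special columns $k,\alpha',\beta'$, so that $\alpha'=\alpha$ if $\alpha$ is special and $\beta'=\beta$ if $\beta$ is special. Then
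\begin{equation}\label{exc}
P\oplus x^+=(2e_\alpha+e_k+e_{\beta'})\oplus(2e_\beta+e_k+e_{\alpha'}).
\end{equation}
This proves the claim. By reflection, if $y$ is lower with $y_k=1$ in a special column and $y^-=y-e_k$, then $0\oplus y^-$ is feasible. Exits and exceptionality for lower flows are defined by reflection.

In a presentation, draw an arrow $j\to k$ between special columns whenever one of its neutral flows has $0$ in column $j$ and $1$ in column $k$. A \emph{chain} consists of a lower flow $y$, a simple directed path $k_0\to\dots\to k_r$ with a neutral flow for each arrow, and an upper flow $x$, such that $y_{k_0}=1$ and $x_{k_r}=0$. We allow $r=0$. Since $r\le2$, the neutral flows of a chain are distinct.

\begin{lem}\label{cube}
Let $V$ have a presentation with the cube $D$. If the presentation contains a repairing flow or a chain, then $V$ is feasible. Otherwise $\ell_z(V)=-1$ for some $z$ covered by $D$.
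\end{lem}

\begin{proof}
Given a chain, exchange the entries $0$ and $1$ of consecutive flows in each column of the path. The neutral flows remain flows, and the ends become $y^-$ and $x^+$. Tables of $0\oplus y^-$ and $P\oplus x^+$ then complete a table of $V$.

Suppose there is neither a repairing flow nor a chain. Let $Z$ be the set of columns reachable from special columns in which some lower flow has the entry~1. Put $z=1_Z$, so that $t=m-1-|Z|$. Upper flows have no zero in $Z$, so they are $z+\un t$. Lower flows are $z-\un{m-t}$.

No arrow leaves $Z$. So for a neutral flow $c$, after deleting one column, the vector $c-z$ consists of zeros and either fewer than $t$ entries $1$ or fewer than $m-t$ entries $-1$. Thus $c$ also has the form \eqref{zero}. Finally, $\ell_z(D)=-1$.
\end{proof}

In particular, a flow which does not repair a cube is $\un{m-1}$ or $P-\un{m-1}$. Conversely, such a flow does not repair it.

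\subsection{Rectangles}

Here $m=5$ and $D=0\oplus P$ with $P=2e_1+e_2$. The map
\[
\rho(x_1,x_2;w)=(2x_2,\,2x_1+1;\,2w)
\]
preserves $D$ and the set of flows, and $\rho^2(x)=P-x$. Let $F_0$ be the set of flows $\un4$, and let $F_j=\rho^jF_0$, with $j$ taken modulo~4. Thus $F_1,F_2,F_3$ consist of the flows
\[
e_2+2\un4,\qquad P-\un4,\qquad 2e_1+3\un4,
\]
respectively. The $F_j$ are the zero sets of the four level functionals which are negative on $D$.

A flow $c$ which does not repair $D$ is \emph{rich} if it can be used to replace $D$ by a cube, and \emph{poor} otherwise. Let $A_j$ denote any flow $\rho^j(1,0;3)$. Call the images of
\[
(3,0;1),\qquad(0,0;1,3),\qquad(2,0;1,1)
\]
under $\rho^j$ the \emph{$j$-active} flows.

\begin{lem}\label{rectflows}
\begin{enumerate}
\item A poor flow has $w=0$, or is $\rho^j(0,0;4)$, $A_j$ or $j$-active for some $j$.
\item After applying a power of $\rho$, a rich flow $c$ lies in $F_0$ and has entries $1$ in two columns $i,j\ne2$, where $c_1=0$ or $i=1$. Then $D\oplus c=0\oplus P'\oplus c'$, where $P'=e_2+e_i+e_j$, and $c'=c-e_i-e_j+2e_1$ is upper for the cube $0\oplus P'$.
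\end{enumerate}
Hence a flow fails to repair $D$ exactly when it lies in some $F_j$.
\end{lem}

\begin{proof}
(1) Let $w\ne0$. No drop may leave three or more nonconstant columns. So $x_1$ and $x_2$ are not both foreign.

If one is foreign, we may assume that $x_2=0$ and $x_1\in\{1,3,4\}$. Then $w$ has no nonempty subsum in $\{0,-x_1,2-x_1\}$. This leaves $(1,0;3)$, $(3,0;1)$ and $(3,0;3,3)$. The last is excluded by passing to $(3,1;0)$.

If neither is foreign, we may assume that $x=(0,0)$. Then $w$ is zero-sum-free and has no subsum $1$ or $2$ with at least two terms. So $w$ is $(4)$, $(1,3)$ or $(2,2)$. Note that $(0,0;2,2)=\rho(2,0;1,1)$.

(2) By Section~\ref{ss:cubes}, some level functional equals $-1$ both on the cube and on $D\oplus c$. Level functionals are at least $-1$ on pairs, so it equals $-1$ on $D$ and $0$ on $c$. We may assume that it is $\ell_0$. The cube then has three entries $1$ and no other nonzero entry. Thus $c$ has two entries $1$ outside column~2, and $c_1\ne2$. As $c$ has level~4, we get $c_1\le1$. The flow $c'$ has level~4, a foreign entry $2$ in column~1, and at least one more foreign entry.
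\end{proof}

Expanding $\un4$ in the descriptions of $F_1,F_2,F_3$ shows that a non-repairing flow outside $F_0$ satisfies one line of the following list.
\begin{equation}\label{list}
\begin{array}{l|l}
\text{type}&\text{position}\\\hline
(1,4,4),\ (1,1,3,4),\ (1,1,4,4,4)&\text{every 1 in column 1 or 2}\\
(2,4,4,4),\ (2,1,3,3),\ (2,1,3,4,4)&\text{the 2 in column 1}\\
(2,1,4,4,4,4),\ (2,3,3,3,3)&\text{the 2 in column 1}\\
(1,2,2,4),\ (1,2,2,2,2)&\text{the 1 in column 2}\\
(3,2,2,2)&\text{the 3 in column 2}\\
(2,3,4)&\text{2 in column 1 or 3 in column 2}\\
(3,3,3)&\text{no condition}
\end{array}
\end{equation}

\begin{lem}\label{poor}
A collection of poor flows which lies in no single $F_j$ contains, up to a power of $\rho$, one of the following \emph{repairing sets}:
\begin{enumerate}
\item[(R1)] a $0$-active and a $2$-active flow;
\item[(R2)] a $0$-active flow, $A_2$ and $A_3$;
\item[(R3)] $A_0,A_1,A_2,A_3$;
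\item[(R4)] a $0$-active flow, a $1$-active flow and $A_3$.
\end{enumerate}
These sets have the following properties.
\begin{enumerate}
\item[(a)] Together with $D$, the set has a table such that each of its flows is at distance $2$ from some row.
\item[(b)] Except in {\rm(R1)}, a proper subset can be used to replace $D$ by a cube.
\item[(c)] For every flow $c$ of the set, with at most one exception, the others can be used to replace $D$ by a cube, or by a rectangle which $c$ repairs.
\end{enumerate}
\end{lem}

\begin{proof}
The poor flows outside $F_j$ are $A_{j+3}$ and the $(j+2)$- and $(j+3)$-active flows. If no flow is active, we get (R3). Otherwise either we get (R1), or we may assume that the set of active indices is $\{0\}$ or $\{0,1\}$. These give (R2) and (R4).

We use three operations and their images under powers of $\rho$.
\begin{enumerate}
\item[(i)] Replace a $0$-active flow $x$, with a non-special entry $x_i=1$, by $x+e_2-e_i$. In $D$ this changes $1$ to $0$ in column~2, and $0$ to $1$ in column~$i$.
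\item[(ii)] Replace $A_0=(1,0;3)$ and $A_1=(0,3;1)$ by $(0,1;3)$ and $(1,3;0)$. The effect on $D$ is as in (i). Both old flows are at distance~2 from $(1,3;0)$.
\item[(iii)] Replace $A_0$ by $(0,1;3)$. In $D$ this changes $0$ to $1$ in column~1, and $1$ to $0$ in column~2.
\end{enumerate}

In (R1)--(R3), apply (i) or (ii), and the image of (i) or (ii) under $\rho^2$. Either step alone gives a rectangle. Both together restore the two special columns and create at least one more nonconstant column, so the resulting pair is feasible.

In (R4), apply (i) and then replace $A_3=(2,3;4)$ by $(0,0;4)$. This gives a rectangle with columns $\{2,2\}$, $\{0,3\}$ and $\{0,1\}$. The operation on the $1$-active flow restores column~1 and changes a non-special $0$ to $2$. The resulting pair is feasible. This proves (a).

Operation (i) or (ii), followed by the image of (iii) on $A_2$, gives a cube. So a $j$-active flow and $A_{j+2}$ give a cube, as do any three of $A_0,\dots,A_3$. This proves (b). Together with the rectangles just described it proves (c), the exceptions being $A_2$ in (R2) and $A_3$ in (R4).
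\end{proof}

\subsection{The remaining pairs}

For the segment $D=0\oplus e_1$, call the flows
\[
(3;0),\quad(2;1),\quad(0;3),\quad(0;4,4),\quad(0;1,2),\quad(0;1,1,1)
\]
and their images under $x\mapsto e_1-x$ \emph{inert}. The last two flows listed are \emph{positive}, and their images are \emph{negative}.

\begin{lem}\label{segment}
A non-inert flow, or a positive and a negative flow together, can be used to replace the segment by a pair which is not a segment. We have $\ell_0(D)=\ell_{e_1}(D)=-2$. On inert flows, $\ell_0$ is the indicator of the negative flows and $\ell_{e_1}$ is the indicator of the positive flows.
\end{lem}

\begin{proof}
Suppose that every drop from $(x;w)$ gives a segment. By symmetry let $x\in\{0,2,3\}$. If $x\ne0$, then $w$ has no nonempty subsum in $\{0,-x,1-x\}$. This gives $(3;0)$ or $(2;1)$. If $x=0$, then $w$ is zero-sum-free and has no subsum $1$ with at least two terms. This gives the other four flows.

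Given a positive and a negative flow, exchange their first entries, drop an entry $1$ from the former and drop an entry $4$ from the latter. The new pair has at least two nonconstant columns. The values of the functionals follow from their definition.
\end{proof}

Thus a presentation of a feasible profile with a segment contains a non-inert flow, or at least two positive and two negative flows.

\begin{lem}\label{even}
Let $m=4$, and let $V$ have a presentation with a bad pair $D$ which is not a cube. Either some $\ell(V)$ is negative, or a single flow can be used to replace $D$ by a cube or a feasible pair.
\end{lem}

\begin{proof}
Suppose that $D$ has even entries and $\tau$ is odd. Let $l$ be a special column. Unless the parity functional with $z=0$ is negative on $V$, some flow has at least three odd entries. Replace two of them by entries of $D$, including the one in column $l$ if it is odd. Choose $0$ or $2$ in column $l$ so as to obtain a flow. The new pair has an odd difference.

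Suppose that $D=0\oplus0$ and $\tau=2$. Unless $\ell_0(V)<0$, some flow has a type other than $(2)$, $(1,1)$ and $(3,3)$. It has a nonempty zero-sum subsequence, which we drop. The new pair is feasible, or it has difference of type $(1,3)$ and is a cube.
\end{proof}

\subsection{Normality}

For a profile $s$, let $s'$ be obtained by adding two columns, $\{1,0,\dots,0\}$ and $\{-1,0,\dots,0\}$. If $s'$ is feasible, then deleting these columns from a table gives a presentation of $s$.

\begin{prop}\label{feasible}
A profile $s$ is feasible if and only if $\ell(s)\ge0$ for all $\ell$.
\end{prop}

\begin{proof}
Necessity is clear, and we may assume $d\ge2$. For a profile which has a presentation, sufficiency follows from Lemmas~\ref{cube}--\ref{even}.

If $s$ satisfies the inequalities, then so does $s'$. Indeed, write $s$ as a union of $d$ vectors. Append $(1,-1)$ to one of them and $(0,0)$ to the others. Subadditivity gives
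\begin{equation}\label{merge}
\ell_{(z,z',z''),u}(s')\ge\ell_{z+(z'+z'')e_1,u}(s),
\end{equation}
and likewise for parity functionals.

After sufficiently many repetitions of $s\mapsto s'$ the profile is feasible. To see this, represent the errors $\tau-\sigma(x)$ of the $d$ vectors by integers with sum zero, and correct them with the new entries $\pm1$. Now delete the new columns two at a time. At each step the profile has a presentation and satisfies the inequalities, so it is feasible.
\end{proof}

A point of both the cone and the lattice generated by the flows is a profile satisfying all the inequalities. Hence Proposition~\ref{feasible} proves Theorem~\ref{normal}.

\section{Divisors covered by three rows}\label{s:three}

From now on $s$ is a feasible profile of degree $d\ge5$.

\subsection{Two repairs of a cube}

\begin{lem}\label{cubeconf}
Two divisors which occur in a presentation of $s$ with a cube are equivalent.
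\end{lem}

\begin{proof}
Suppose that $s=D\oplus c\oplus h\oplus\cdots$ with inequivalent divisors $c,h$. By Lemma~\ref{cube}, each of $s\ominus h$ and $s\ominus c$ has a repair, given by one flow or by a chain. Flows not used by a repair remain in the resulting table. So the first repair uses $c$, the second uses $h$, and each other flow is used by at least one of them. As $d\ge5$, at least one repair is a chain.

\emph{Case 1: two chains}, with ends $y,x$ and $\tilde y,\tilde x$.
Any chain in the presentation of $s$ gives tables of $s$, all of whose rows are equivalent. Two chains whose upper ends have a common exit give the same class, by \eqref{exit}. So do any two chains with the same upper end. For if that end has no exit, then $\alpha,\beta$ are non-special, and for different final columns $k,\tilde k$ both tables \eqref{exc} can be chosen to contain $2e_\alpha+e_k+e_{\tilde k}$. The same holds for lower ends.

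Therefore no chain leads from $y$ to $\tilde x$, or from $\tilde y$ to $x$. So the two paths are disjoint, and one of them has no arrows. Moreover, $x$ has no entry $0$ and $y$ has no entry $1$ on the second path, and symmetrically for $\tilde x,\tilde y$ on the first. In particular all four ends have exits.

Choose exits $i,\tilde\imath,j,\tilde\jmath$ of $x,\tilde x,y,\tilde y$. Necessarily $i\ne\tilde\imath$ and $j\ne\tilde\jmath$. Carry out both repairs simultaneously. This gives a presentation containing $x^+-e_i$ and $\tilde x^+-e_{\tilde\imath}$, with the pair
\[
(P+e_i+e_{\tilde\imath})\oplus(-e_j-e_{\tilde\jmath}).
\]
It suffices to make this pair feasible. For $m=4$, choose all exits non-special. For $m=5$, one non-special exit already gives four nonconstant columns. If there is none, all four ends are exceptional. We then take $i=j$ on the second path and $\tilde\imath=\tilde\jmath$ on the first. The differences are $3,3,1$, so the pair is feasible.

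\emph{Case 2: one chain.} Say $h$ repairs $D$, and all other flows form a chain with ends $y,x$ and final column $k$. The flows of the chain, and the divisors of $D\oplus h$, are equivalent to $c$. The divisors of $P\oplus x^+$ are equivalent to $h$. Note that $h$ is neither $\un{m-1}$ nor $P-\un{m-1}$.

If $P\oplus x^+=g\oplus g'$ with flows $g,g'$, then $D\oplus x=g\oplus0\oplus(g'-e_k)$. Since $g$ and $y$ lie in no common table,
\begin{equation}\label{norepair}
h\text{ does not repair }0\oplus(g'-e_k).
\end{equation}

Suppose that $x$ has a non-special exit $i$, and take $g'=P+e_i$. Then \eqref{norepair} gives $h=P-e_k+e_i-\un{m-1}$. Since $h$ is not $P-\un{m-1}$, we have $h_i=1$. Thus
\[
D\oplus h=(P+e_i)\oplus0\oplus(h-e_i),
\]
and the last two vectors must form a bad pair. As $h$ is not $\un{m-1}$, the list \eqref{types} shows that $h-e_i$ has at least three entries outside $\{0,\pm1\}$. This is impossible for a vector $P-e_k-\un{m-1}$.

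So $m=5$ and $x=2e_\alpha+2e_\beta$ is exceptional. By reflection, $y$ is exceptional too. By \eqref{exc} and \eqref{norepair}, $h$ satisfies \eqref{list} twice, with the columns $(\beta,\alpha')$ and with $(\alpha,\beta')$ in place of $(1,2)$.

The first line would put all entries $1$ in special columns, giving $h=P-\un4$. The next four lines are impossible because $\alpha\ne\beta$ and $\alpha'\ne\beta'$. Hence $h$ has type $(3,3,3)$ or $(2,3,4)$. In the latter case its $2$ and $3$ lie in the columns $\beta,\beta'$ or $\alpha,\alpha'$, so the $2$ is non-special. By reflection the same holds for $P-h$. In particular $P-h$ has no entry~1, so $h$ is nonzero in all special columns. Therefore $h=(3,3,3;0)$.

Let $o,o'$ be the two special columns other than $\beta'$, in either order. Then $r=e_{\beta'}+3e_o$ is a divisor of $D\oplus h$, and
\[
x^+\oplus r=(2e_\alpha+e_k+e_{\beta'})\oplus(2e_\beta+3e_o).
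\]
The vector $y^-$ has exactly one special entry $0$. Its other special entries are $1$ or $4$, and its non-special entries are $0$ or $3$. Consider $y^--(2e_\beta+3e_o)$, which is nonzero in column $\beta$. If possible choose $o'$ with $y^-_{o'}=4$. Otherwise choose $o'$ with $y^-_{o'}=1$; the difference then has $1$ in column $o'$ and $2$ or $3$ in column $o$. In neither case is its type in \eqref{types}.

So $y^-\oplus(2e_\beta+3e_o)$ is feasible. Thus the divisor $2e_\alpha+e_k+e_{\beta'}$ of $P\oplus x^+$ lies in a table of $s$ together with two divisors of $D\oplus h$, a contradiction.
\end{proof}

\subsection{Two repairs of a rectangle}

In this subsection $m=5$.

\begin{lem}\label{core}
Let $s=h\oplus D\oplus x\oplus y$, where $h$ repairs the rectangle $D$, $x$ is $0$-active and $y$ is $2$-active. Then $h$ and $x$ are equivalent.
\end{lem}

\begin{proof}
Suppose not. Choose non-special columns with $x_i=1$ and $y_j=4$. The flows
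\[
h,\quad p=P+e_i,\quad x'=x+e_2-e_i,\quad -e_j,\quad y'=y-e_2+e_j
\]
form a table. The flows $x,y$ and the divisors of $D\oplus h$ lie in another class.

Since $D\oplus x=x'\oplus0\oplus(2e_1+e_i)$, the flow $h$ does not repair $0\oplus(2e_1+e_i)$. It lies in none of $F_0,\dots,F_3$. So by Lemma~\ref{rectflows}, either $h_i=1$, or $h_i=3$ and $h$ has type $(3,2,2,2)$ or $(3,2,4)$.

If $h_i=1$, then $D\oplus h=p\oplus0\oplus(h-e_i)$, and \eqref{types} forces $h$ to have type $(2,1,3,3)$. By \eqref{list} its $2$ is in column~1, so $h\in F_3$, which is false. Hence the second alternative holds. By symmetry it also holds for $P-h$ and $j$.

Thus $h_i=3$, $h_j=2$ and $i\ne j$. Both $h_2$ and $1-h_2$ lie in $\{0,2,4\}$, so by symmetry we may assume $h_2=2$. Then $P-h$ has type $(3,2,4)$, and $h=(2,2,3,2)$ in the columns $1,2,i,j$, with zeros elsewhere. As $h$ determines $i$ and $j$, each of $x$ and $P-y$ has only one entry~1.

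If $x_j=0$, exchanging columns $2$ and $j$ between $x$ and $y$ produces $y'$, a contradiction. Similarly $y_i\ne0$. So $x=(0,0,1,3)$ and $y=(2,1,2,4)$. Now
\begin{align*}
D\oplus h&=(2,2,0,0)\oplus(0,1,3,0)\oplus(2,0,0,2),\\
s&=(2,2,0,0)\oplus p\oplus(0,0,0,4)\oplus(0,0,2,2)\oplus(2,1,3,3),
\end{align*}
which joins the two classes.
\end{proof}

\begin{lem}\label{rectconf}
Let $h$ be a divisor. In a presentation of $s\ominus h$ with a rectangle, at most one of the flows is a divisor inequivalent to $h$.
\end{lem}

\begin{proof}
Suppose there are two. By Lemma~\ref{cubeconf}, we cannot reach a feasible pair or a cube while leaving such a flow unused. So all flows are poor. They lie in no single $F_j$, since $s\ominus h$ is feasible. A repairing set from Lemma~\ref{poor} must contain both of our flows. By (c), for one of them, say $c$, the other flows of the set replace the rectangle by a rectangle $D'$ which $c$ repairs.

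We obtain a presentation $s\ominus c=D'\oplus h\oplus\cdots$. Since $c$ repairs $D'$, all its flows are divisors equivalent to $h$. Apply the first part of the argument to this presentation, with $c$ in place of $h$. Now the repairing set must contain all the flows, so by (b) it is (R1). This contradicts Lemma~\ref{core}.
\end{proof}

\begin{lem}\label{cover}
Let $W$ be an infeasible profile which has a presentation with a rectangle but none with a cube. If $W\oplus c$ is feasible for a flow $c$, then $c$ is covered by three rows of some table of $W\oplus c$.
\end{lem}

\begin{proof}
The flows of the presentation are poor. If $c$ repairs the rectangle, we are done. If $c$ is poor, there is a repairing set, which must contain $c$, and Lemma~\ref{poor}(a) applies.

Let $c$ be rich. Pass to $0\oplus P'$ and $c'$ as in Lemma~\ref{rectflows}, and note that $c'$ and $P'$ cover $c$. Apply Lemma~\ref{cube}. Suppose it gives a chain with upper end $x$. The two rows obtained from $P'\oplus x^+$ cover $P'$ and $x^+$. If $c'$ is not used, take it as the third row. If it is used, then $c'=x$, and we take a row with $0$ in the final column.

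If a single flow repairs the cube, it is not $c'$. Among the three resulting rows choose two which cover the entries $1$ in columns $i$ and $j$. If $c_1=0$, then column~1 of the cube has two zeros, so one of the chosen rows has a zero there. These two rows and $c'$ cover $c$.
\end{proof}

\subsection{Conclusion}

\begin{prop}\label{three}
Let $m\in\{4,5\}$. A divisor covered by three rows of a table of $s$ is equivalent to them.
\end{prop}

\begin{proof}
Suppose that $h$ is a counterexample. Removing $h$ from the three rows gives $s\ominus h=D\oplus c_1\oplus\dots\oplus c_N$, where $N\ge2$ and the $c_i$ are divisors inequivalent to $h$. By Lemma~\ref{cubeconf}, we cannot reach a feasible pair or a cube while leaving some $c_i$ unused. For $m=4$ this contradicts Lemma~\ref{even}.

For $m=5$, Lemma~\ref{rectconf} shows that $D$ is a segment. Lemma~\ref{segment} replaces it by a rectangle, using one non-inert flow or two out of at least four flows. By Lemma~\ref{rectconf} again, $N=2$ and, say, $c_1$ is non-inert.

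Apply Lemma~\ref{cover} to $W=D\oplus c_1$ and $c_2$. It gives $W=D'\oplus c'$, where $c_2$ repairs $D'$. Then $c'$ and $h$ lie in a common table, so $c'\ne c_1$. By Lemma~\ref{rectconf}, applied to $s\ominus c_2$, the pair $D'$ is a segment.

Therefore $c'$ arises from $c_1=(x;w)$ by dropping a single entry, and column~1 of $D'$ is constant. By symmetry $x=0$ and the dropped entry is~1. Also $w$ is zero-sum-free, since otherwise $W$ would be feasible or have a presentation with a cube. So $w$ is $(1,2)$ or $(1,1,1)$, and $c_1$ is inert, a contradiction.
\end{proof}

\section{Divisors covered by four rows}\label{s:four}

In this section $m=5$.

\begin{lem}\label{deficit}
Let $h$ be a divisor of $s$.
\begin{enumerate}
\item In any presentation of $s\ominus h$, at most one of the flows is a divisor inequivalent to $h$.
\item If $s=W\oplus c\oplus h$, where $c$ is a divisor inequivalent to $h$, then $\ell(W)\le-2$ for some $\ell$.
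\end{enumerate}
\end{lem}

\begin{proof}
In the situation of (2), $W$ is infeasible. By Lemmas~\ref{cubeconf} and~\ref{cover} and Proposition~\ref{three}, the pair in any presentation of $W$ is a segment. This gives (1): with two such flows, Lemma~\ref{segment} would replace the segment while leaving one of them unused.

For (2), suppose that $\ell(W)\ge-1$ for all $\ell$. We show that the extended profile $W'$ satisfies all the inequalities. Then $W$ has a presentation. Its flows are inert, and they do not include both a positive and a negative one. So Lemma~\ref{segment} gives $\ell(W)=-2$, a contradiction.

Consider $\ell_{(z,z',z''),u}$, with parameter $t$. Put $\zeta=-u^{-1}(z'+z'')$, $t'=t-\zeta$ and $N=\deg W$. Its value on $W'$ is the integer
\[
A=\sum_{\text{entries }x_i\text{ of }W}\pi_t\big(u^{-1}(x_i-z_i)\big)-N\pi_t(t')
\]
plus the excesses on the two new columns. As in \eqref{merge}, $A\ge-1$. If $\zeta=0$, one of the appended vectors $(0,0)$ and $(1,-1)$ contributes positive excess, and we are done.

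Let $\zeta\ne0$ and $A=-1$. Then $t'\ne0,t$. Replacing $u$ by $-u$ if necessary, we have $t'<t$. Now $\pi_{t'}\le\frac{5-t'}{5-t}\pi_t$, with equality at $t'$. Hence $\ell_{z,u}(W)\le\frac{5-t'}{5-t}A<-1$, contrary to our assumption.
\end{proof}

\begin{prop}\label{four}
For $m=5$, a divisor covered by four rows of a table of $s$ is equivalent to them.
\end{prop}

\begin{proof}
Suppose that $h$ is a counterexample, and write the profile of the four rows as $h\oplus X$. Then $V=s\ominus h=X\oplus c_1\oplus\dots\oplus c_N$, where the $c_i$ are the remaining rows and $N\ge1$. Fix a table $T'$ of $V$. By Lemma~\ref{deficit}(2), for each $i$ there is a functional $\ell^i$ with
\begin{equation}\label{essential}
\ell^i(X)+\sum_{j\ne i}\ell^i(c_j)\le-2,\qquad\text{and hence}\qquad\ell^i(c_i)\ge2.
\end{equation}

By Proposition~\ref{three}, it suffices to cover one of the four rows by $h$ and two rows of $T'$. If at most three entries of $X$ differ from the corresponding entries of a vector $z$, then one of the four rows is covered by $h$ and $z$. In that case it suffices to cover $z$ by two rows of $T'$.

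\emph{Case $N=1$.} Since $\ell^1(X)\le-2$, the values of $5\pi_t$ on $X$ add up to at most $2$ if $t=\pm1$, and to at most $8$ if $t=\pm2$. So at most four entries of $X$ differ from $z$, and if four do, their differences from $z$ are equal. Now replace each $z_i$ by a most frequent entry of its column in $X$. Then at most three entries differ from $z$, or four do and they lie in distinct columns.

A column with one such entry prevents at most one of the six pairs of rows of $T'$ from covering $z$. A column with two prevents at most three. So some two rows cover $z$. We are done unless there are four such entries, one in each of the four original rows.

In that case, let $y_i$ be a row of $T'$ containing the $i$-th entry. The $i$-th original row is covered by $h$, $y_i$ and another row of $T'$, unless the other three columns exclude all three pairs containing $y_i$. If this happened for every $i$, we would have four distinct edges of $K_4$, any three of which form a star. This is impossible.

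\emph{Case $N\ge2$.} By Lemma~\ref{deficit}(1), $X$ covers no flow. Write $X=v\oplus v'\oplus v''$. The three errors are nonzero and add up to zero, so we may assume $\tau=4$, $\sigma(v)=\sigma(v')=0$ and $\sigma(v'')=2$. None of $v''-v$, $v''-v'$, $v'-v$ has a subsum~4. So the first two have type $(2)$ or $(1,1)$, and the last is zero or has type $(2,3)$. If $v'=v+2e_1+3e_2$, then $v''=v+2e_1$, and $X=v''\oplus v''\oplus(v''+3e_1+3e_2)$. In either case a change of coordinates gives
\[
X=0\oplus0\oplus x,\qquad x=e_1+e_2\ \text{or}\ x=2e_1,\qquad\tau=4.
\]
The values of $\pi_t$ show that $\ell_{z,u}(X)\le-2$ exactly in the following cases, up to the sign of $u$:
\begin{itemize}
\item $u=1$ and $0\le z\le x$ entrywise;
\item $u=2$ and $z=0$;
\item $u=2$, $x=2e_1$, and $z=2e_1$ or $z=3e_l$ for some column $l$.
\end{itemize}
The value is $-2$, except that $\ell_{0,2}(X)=-3$ when $x=2e_1$.

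Suppose that two functionals in \eqref{essential}, say $\ell^1$ and $\ell^2$, have the same $u$. By \eqref{essential} they are different, so one of them equals $-2$ on $X$. Thus some flow has value $0$ on one and at least $2$ on the other. By \eqref{zero} and subadditivity, this is impossible if their vectors $z$ differ by $\pm ue_i$ or $u(e_i-e_j)$. So these vectors are $0,x$ with $u=1$, or $2e_1,3e_l$ with $u=2$.

In both cases we may change coordinates and numbering so that $\tau=4$, $\ell^1=\ell_0$ and $\ell^2=\ell_z$ with $z=\un2$. Then $X$ has level~2. From $\ell^2(c_1)=0$ and $\ell^1(c_1)\ge2$ we get $c_1=z-\un3$, with three entries $4$, and $\ell_0(c_1)=2$. So $\ell_0(V)=0$, and all rows of $T'$ have level~4. One of them is $4e_j$. Together with a row vanishing in column $j$ it covers $0$, as required.

Otherwise $N=2$ and, say, $\ell^1$ has $u=1$. Then $\ell^1(c_2)=0$. By \eqref{zero}, outside the support of $x$ the flow $c_2$ has at most three nonzero entries, or it has four and vanishes on that support. The number of pairs of rows of $T'$ with intersecting supports is then at most $3+2\cdot3$ or $4+2$, respectively. There are ten pairs, so two rows cover $0$.
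\end{proof}

\section{Closest inequivalent divisors}\label{s:closest}

We now prove Proposition~\ref{connected}. Suppose that it fails, and choose inequivalent divisors $f,h$ at the smallest distance $k$. For $m=4$, choose them also so that, subject to this, $h-f$ has as few odd entries as possible. Let $K$ be the set of columns where they differ.

For a vector $r$, let $\Phi(r)$ be the number of columns of $K$ where $r$ agrees with $h$, minus the number where it agrees with $f$. There is one exception. In the \emph{odd case}, when $m=4$, $k\ge4$ and $h-f$ is odd throughout $K$, we count agreements modulo~2.

The sum of $\Phi$ over the rows of a table depends only on $s$, and changes sign when $f$ and $h$ are exchanged. So we may assume that it is nonnegative. Fix a table containing $f$. As $\Phi(f)=-k$, it has a row $a$ with $\Phi(a)\ge1$.

\begin{lem}\label{between}
Let $b$ be a third row of this table. Let $g$ be a flow covered by $f,a,b$ which agrees with $h$ outside a set $J$ of fewer than $k$ columns. Then $D=f\oplus a\oplus b\ominus g$ is bad, and some $\ell$ satisfies $\ell(D)<0$ and $\ell(g)>\ell(h)$. If $D$ is a cube with differences $\pm1$, we can take $\ell=\ell_z$ with $z$ covered by $D$.
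\end{lem}

\begin{proof}
By Proposition~\ref{three} and the choice of $k$, the flow $g$ is not a divisor. Apply Proposition~\ref{feasible} or Lemma~\ref{cube} to $s\ominus g$, and use $\ell(s\ominus h)\ge0$.
\end{proof}

For $\ell=\ell_{z,u}$, the inequality $\ell(g)>\ell(h)$ says that
\begin{equation}\label{excess}
u^{-1}(g-z)|_J\text{ has larger excess than }u^{-1}(h-z)|_J.
\end{equation}
In each case we shall choose $g$ so that this is impossible.

Translate so that $f=0$. Split $K$ into the set $Z$ where $a$ agrees with $h$, the set $E$ where $a$ vanishes, and the remaining set $M$. Put $I=M\cup E$. The flow $h$ is covered by $f$, $a$ and at most $|I|$ further rows. So $|I|\ge m-2$, by Propositions~\ref{three} and~\ref{four}.

No zero-sum subsequence of $a|_K$ meets $Z$, since moving it to $f$ would decrease $k$. Outside the odd case we have $|Z|>|E|$, so $a|_K$ has $|Z|+|M|\ge|I|+1$ nonzero entries.

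\subsection{The group $\Z_4$}

We first show that, up to sign, $a|_K=1_S$ with $|S|=3$, and $h$ has an entry~3.

In the odd case, more than half of the entries of $a|_K$ are odd. By the choice of $f$ and $h$, no zero-sum subsequence contains an odd entry. So up to sign $a|_K$ has type $(1,1,1)$, and $k=4$. Since $|I|\ge2$, the vector $h$ has an entry~3.

Outside the odd case, take $i\in Z$, with $a_i\in\{1,2\}$ up to sign. If $a_i=2$, the other nonzero entries of $a|_K$ are $(1,3)$. Then $Z=\{i\}$ and $k=3$. But $h|_K$ is $(2,1,1)$ or $(2,3,3)$, which gives a second element of $Z$. If $a_i=1$ and the other nonzero entries all equal $2$, then $Z=\{i\}$, $E=\emptyset$, and we are in the odd case. So $a|_K$ has type $(1,1,1)$ and $|I|=2$. The two entries of $h|_I$ add up to $-|Z|$, and those in $M$ differ from~1. Hence one of them is~3.

Choose $j$ with $h_j=3$ and a row $b$ with $b_j=3$. Translate outside $K$ so that $a=1_S$ and $\tau=3$, and put $b'=b+e_j$. For $i\in S\setminus\{j\}$, Lemma~\ref{between} applies to $g=f+e_i-e_j$, with $D=1_{S\setminus\{i\}}\oplus b'$.

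Let $v=1_S-b'$. By \eqref{types}, each $v-e_i$ has type $(1,1)$ or is even. In particular $v$ is nonzero throughout $S$; if $j\in S$, then $v_j=1$. Two different vectors $v-e_i$ cannot both be even, so one has type $(1,1)$. This forces $v=1_S$. Thus $b'=0$, and $D$ is a cube for every $i$.

If $Z\ne\emptyset$, choose $i\in Z$. On $J=K\setminus\{i,j\}$ we have $g-z=-z$. This has excess zero, since $z$ has fewer than $m-t$ entries~1.

If $Z=\emptyset$, we are in the odd case and $h|_K=(3,3,3,3)$. Choose $j\notin S$ and $J=S$. The vector $(g-z)|_J=e_i-z$ has excess at most~1, and if its excess is positive then its sum is $0$ or $-1$. In that case $(h-z)|_J$, which has three nonzero entries, has positive excess too. Both cases contradict \eqref{excess}.

\subsection{The group $\Z_5$, distance four}

Let $m=5$ and $i\in Z$. There are at least three other nonzero entries in $a|_K$, and they have no subsum $-a_i$. By the Cauchy--Davenport theorem there are exactly three, and they are equal up to sign. So $|I|=3$ and $k=|Z|+3$. After multiplication by a unit, either $a|_K$ has type $(1,1,1,1)$, or it has type $(2,1,1,4)$ and $Z$ is the column of the~2.

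Suppose that $k=4$, say $Z=\{1\}$ and $M=\{2,3,4\}$. Translate so that $a$ vanishes outside $K$, $f_1=0$, and $\{f_i,a_i\}=\{0,1\}$ for $i\in M$. Then $\tau=4$. The entries of $h|_M$ lie in $\{2,3,4\}$ and have sum $4$ in $\Z_5$. So one of them is $3$, say $h_2=3$.

Choose a row $b$ with $b_2=3$, and put $b'=b-3e_2$. For $i\in J=\{3,4\}$, let $g$ agree with $h$ outside $J$, and have $0$ in column $i$ and $1$ in the other column of $J$. Lemma~\ref{between} applies with $D=(e_2+e_i)\oplus b'$.

The vector $e_2+e_i-b'$ has the entry $1$ in column~2. By \eqref{types}, multiplied by~2, its type is $(1)$ or $(1,1,4)$. As this holds for both values of $i$, we have $b'_3,b'_4\in\{0,1\}$, and at least one value of $i$ gives a cube. Choose that value.

The vector $(g-z)|_J$ can have positive excess only if its entries are $1$ and $-1$. Its excess is then~1. But $(h-z)|_J$ then consists of two nonzero entries with sum zero, so its excess is at least~1. This contradicts \eqref{excess}.

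\subsection{The group $\Z_5$, distance at least five}

Now $|Z|\ge2$ and $a|_K=1_S$, where $S=Z\cup M$ has four elements. Every nonzero entry of $a$ outside $K$ equals $-1$. Indeed, an entry $y\in\{1,2,3\}$ could be moved to $f$ together with $5-y$ entries from $S$, two of them in $Z$, and this would decrease $k$. Since $\sigma(a)=0$, there are at least four such columns. Let $Q$ consist of four of them.

Translate outside $K$ so that $a=1_S$ and $\tau=4$. Then $f$ equals $0$ on $K$ and $1$ on $Q$, and $h$ equals $1$ on $L=Z\cup Q$.

The three entries of $h|_I$ are nonzero and add up to $-|Z|$, and those in $M$ differ from~1. So we can choose $j\in I$ for which one of the following holds:
\begin{enumerate}
\item $h_j=4$;
\item $h_j=3$, with $j\in M$ if $|Z|=2$;
\item $|Z|=4$ and $h|_I=(2,2,2)$.
\end{enumerate}
Choose a row $b$ with $b_j=h_j$, and put $b'=b-h_je_j$. By Proposition~\ref{four}, $b$ differs from $h$ in both columns of $I\setminus\{j\}$.

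Call $A\subset S\cup Q$ \emph{admissible} if $|A|=h_j-1$, $|A\cap L|\le|Z|$, and $j\in A$ whenever $j\in S$. For such a set, Lemma~\ref{between} applies to
\[
g=f+a-1_A+h_je_j,\qquad D=1_A\oplus b',\qquad J=(I\setminus\{j\})\cup(A\cap L).
\]
On $J$, the flow $g$ equals $1$ on $M\setminus A$ and $0$ elsewhere.

Given $A\setminus L$, we can choose $A\cap L$ outside the support of $b'$. Otherwise we could choose it to contain all zeros of $b'$ in $L$. Then $D$ would be nonconstant on $L\setminus A$, which has at least four elements, and so would be feasible. We always make such a choice.

\emph{Case 1.} Take $|A\cap L|\ge2$. By \eqref{types}, $1_A-b'$ has type $(1,1,1)$. If we can choose $A\subset L\cup\{j\}$, this gives $b'=0$. Otherwise $|Z|=2$ and $j\in E$. For each of the two columns $l\in M$, the choice $A\setminus L=\{l\}$ then gives $b'=e_l-\un1$. So again $b'=0$.

Now choose an admissible $A\supset M$. Then $D$ is a cube, and $(g-z)|_J=-z|_J$ has excess zero. This contradicts \eqref{excess}.

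\emph{Case 2.} Choose $A\subset L\cup\{j\}$. The vector $1_A-b'$ has two entries $1$, so by \eqref{types}, multiplied by~2, it has type $(1,1,4)$. Thus $b'=e_l$ with $l\notin A$, and $D$ is a cube.

As $|M\setminus A|\le1$, the vector $(g-z)|_J$ can have positive excess only if its nonzero entries are one $1$ and $q\ge1$ entries $-1$. Its excess is then~1, so \eqref{excess} gives $(h-z)|_J=-\un{q-1}$.

The entry $1$ lies in a column of $I\setminus\{j\}$ where $z$ vanishes, so $h-z$ is nonzero there. Let $i$ be the other column of $I\setminus\{j\}$. If $z_i=0$, then $h_i-z_i\ne0$. If $z_i=1$, then $i=l$ and $h_i\ne b_i=1$, so $h_i-z_i\notin\{0,-1\}$. Hence $q-1\ge2+z_i$. But $q\le|A\cap L|+z_i\le2+z_i$, a contradiction.

\emph{Case 3.} Here $M=\emptyset$, the set $A$ is a single column of $L$, and $g$ vanishes on $J$. By \eqref{types}, multiplied by~3, the vector $b'$ has type $(1,1)$ or $(2)$. In the first case $D$ is a cube, and we conclude as in Case~1.

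In the second case $b'=2e_l$, where $l\notin I$, and $D$ is a rectangle. The inequality $\ell_{z,u}(D)<0$ forces $z$ to vanish on the constant columns of $D$. Indeed, the values of $5\pi_t$ on $D$ add up to at most $3$ if $t=\pm1$, and to at most $7$ if $t=\pm2$. The two special columns already contribute at least $3$ and $6$, respectively. A constant column with $z_i\ne0$ would add at least~2. Thus $(g-z)|_J$ has at most one nonzero entry, and its excess is zero.

This contradiction with \eqref{excess} completes the proof of Proposition~\ref{connected}, and hence of Theorem~\ref{main}.

\end{document}
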